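\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\BM}{{\mathbb B}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Gg}{{\mathcal G}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Nn}{{\mathcal N}}
\newcommand{\Yy}{{\mathcal Y}}
\newcommand{\Hat}{H_{\rm at}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Topological insulators from the Dirac equation]{Topological insulators from the Dirac equation: a derivation of the Kane--Mele and Fu--Kane--Mele models}
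\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The standard models of time-reversal invariant topological insulators are lattice Hamiltonians with a postulated spin-orbit term. Shapiro and Weinstein posed the problem of deriving the Kane--Mele model from a realistic continuum Hamiltonian. We solve this problem and its three-dimensional analogue, starting from the Dirac operator in the electrostatic field of identical, widely separated atoms. For honeycomb sheets and distorted diamond crystals we compute the spin-orbit gap, prove norm resolvent approximation on the scale of that gap, and determine the $\ZM_2$-invariants. The spin-orbit coefficient is a scattering amplitude of a single atom, which we show cannot vanish identically. Consequently, every attractive radial well of finite range with a doubly degenerate level can be arranged into a quantum spin Hall insulator and into a strong topological insulator.
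\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D=-i\alpha\cdot\nabla+\beta$ be the free Dirac operator on $L^2(\RM^3,\CM^4)$, in units where $\hbar=m=c=1$ and with
$$\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad \beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
An electron in the electrostatic field of identical atoms, placed at the points of a discrete set $X\subset\RM^3$, has the Hamiltonian
\begin{equation}\label{eq:H}
H_X\;=\;D+V,\qquad V\;=\;\sum_{x\in X}v(\,\cdot-x),
\end{equation}
with a real radial function $v$. It commutes with the time reversal $\Theta\psi={\rm diag}(i\sigma_2,i\sigma_2)\overline\psi$, whose square is $-1$. If $X=a-X$, it also commutes with the inversion $(\Pi_a\psi)(x)=\beta\psi(a-x)$. The operator \eqref{eq:H} has no adjustable spin-orbit term: the scalar function that binds the electrons also determines how their spin couples to their motion. We will show that it can nevertheless describe every $\ZM_2$ topological phase.

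\begin{definition}\label{def:atom}
An atom is a pair $(v,E_0)$ with the following properties. The function $v\le0$ is radial, is supported in a ball $\BM$ centered at $0$, and satisfies $|v(x)|\le C/|x|$. The operator $\Hat=D+v$ is self-adjoint on $H^1(\RM^3,\CM^4)$, and $E_0\in(-1,1)$ is an eigenvalue of $\Hat$ of multiplicity exactly two.
\end{definition}

Two is the smallest multiplicity that Kramers' theorem allows.

\begin{example}\label{ex:coulomb}{\rm
Let $v=-Z(|x|^{-1}-r_0^{-1})_+$ with $0<Z<\sqrt3/2$. The Dirac--Coulomb operator $D-Z/|x|$ is self-adjoint on $H^1$ \cite{LR}, and $\sqrt{1-Z^2}$ is an isolated eigenvalue of multiplicity two \cite[Sec.~7.4]{Th}. It differs from $\Hat$ by at most $Z/r_0$ in norm. Hence a screened nucleus with large $r_0$ defines an atom.}
\end{example}

\begin{example}\label{ex:weak}{\rm
Let $u\in C_c^\infty(\RM^3)$ be a non-decreasing function of $|x|$ such that $-\frac12\Delta+u$ has a lowest eigenvalue $e<0$. The Dirac operator with potential $u$ and speed of light $1/\epsilon$ is a rescaling of $D+v$ with $v(x)=\epsilon^2u(\epsilon x)$. By the non-relativistic limit \cite[Sec.~6.1]{Th}, for small $\epsilon$ there is an eigenvalue $E_0=1+\epsilon^2(e+o(1))$ of multiplicity two, with even eigenfunctions. These atoms have arbitrarily weak spin-orbit coupling.}
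\end{example}

We arrange the atoms in one of two ways. Put $\kappa_0=(1-E_0^2)^{1/2}$ and consider the unit vectors
$$n_0=(0,0,1),\qquad n_j=\big(\rho\cos\tfrac{2\pi j}3,\ \rho\sin\tfrac{2\pi j}3,\ -h\big),\quad j=1,2,3,\qquad \rho=\sqrt{1-h^2}.$$

\begin{definition}\label{def:lattice}
Let $R$ be large and $a_j=Rn_j$ for $j=1,2,3$.
\begin{enumerate}
\item[(i)] For the sheet, take $d=2$, $h\in[0,\frac12]$, $\tau=0$ and $a_*=a_3$.
\item[(ii)] For the crystal, take $d=3$, $h\in[\frac14,\frac12]$, $\tau>0$ and $$a_*=a_0=(R-\kappa_0^{-1}\log\tau)\,n_0.$$
\end{enumerate}
In both cases, $\Gamma$ is the lattice with basis $b_j=a_j-a_*$, $1\le j\le d$, and $X=\Gamma\cup(\Gamma+a_*)$. The bonds of $X$ join $x\in\Gamma$ to the points $x+a_j$. They carry the weights $\tau_1=\tau_2=\tau_3=1$ and $\tau_0=\tau$.
\end{definition}

The sheet is a honeycomb, which is flat for $h=0$ and buckled otherwise. The crystal with $h=\frac13$ and $\tau=1$ is the diamond lattice, and the other crystals are distortions of it along a threefold axis. The parameters $h,\tau$ stay fixed while $R\to\infty$. The upper component of a normalized eigenfunction for $E_0$ has modulus asymptotic to $Ne^{-\kappa_0|x|}/|x|$ with $N>0$, see Lemma~\ref{lem:hopping}. The two relevant energy scales are
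$$\delta\;=\;e^{-\kappa_0R}/R,\qquad \lambda\;=\;N^2\delta^2 .$$

The lattice models that one expects to obtain act on $\ell^2(X,\CM^2)$ by
\begin{equation}\label{eq:TB}
\begin{aligned}
(H_{\rm TB}c)_x\;=\;&\sum_{y}m(y-x)\,c_y\\
&+i\lambda\sum_{x\sim y\sim x'}\tau_{xy}\tau_{x'y}\,\gamma(n_{xy}\cdot n_{x'y})\,\sigma\cdot(n_{xy}\times n_{x'y})\,c_{x'} .
\end{aligned}
\end{equation}
The first sum runs over the sublattice that does not contain $x$, and $m$ is real and even. The second runs over paths of two bonds with $x'\neq x$. There, $n_{xy}$ is the unit vector from $x$ to $y$, $\tau_{xy}$ is the weight of the bond, and $\gamma$ is a real function. If $m$ is restricted to nearest neighbors, \eqref{eq:TB} is the Kane--Mele model \cite{KM1} on the flat honeycomb, its variant from \cite{LJY} on the buckled one, and the Fu--Kane--Mele model \cite{FKM} on the diamond lattice.

For $\theta\in\TM^d=(\RM/2\pi\ZM)^d$, let $H(\theta)$ be the operator $H_X$ on spinors with $\psi(x+b_j)=e^{i\theta_j}\psi(x)$. An isolated group of bands defines a vector bundle over $\TM^d$ with an action of $\Theta$. Such a bundle has a strong invariant $\nu_0\in\ZM_2$ and, for $d=3$, three weak invariants $\nu_1,\nu_2,\nu_3\in\ZM_2$ \cite{KM2,FKM}; see \cite{DG,FMP} for mathematical accounts. They depend only on the isomorphism class and are additive under direct sums. The strong invariant is independent of the basis of $\Gamma$ and vanishes on bundles pulled back from $\TM^{d-1}$. We compute the invariants with the parity criterion.

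\begin{proposition}[\cite{FK}]\label{prop:FK}
Suppose that the bundle also carries an inversion $\Pi$ commuting with $\Theta$. For $\theta\in\{0,\pi\}^d$, let $2n(\theta)$ be the multiplicity of the eigenvalue $-1$ of $\Pi$ in the fiber, and let $\mathfrak p(\theta)=(-1)^{n(\theta)}$. Then
$$(-1)^{\nu_0}=\prod_{\theta}\mathfrak p(\theta),\qquad (-1)^{\nu_j}=\prod_{\theta:\ \theta_j=\pi}\mathfrak p(\theta).$$
\end{proposition}

There are three difficulties in passing from \eqref{eq:H} to \eqref{eq:TB}. First, direct hopping between two atoms is exactly independent of spin, at any distance. The usual tight-binding limit, taken on the scale $\delta$, therefore contains no spin-orbit term and is gapless for $\tau\le3$. Second, spin enters only at the order $\delta^2$, through scattering by a third atom, and one has to prove that this effect does not vanish. Third, spin-independent hopping to second neighbors is exponentially larger than $\delta^2$. In the crystal, the bands of the nearest-neighbor model touch along curves, and a dispersion of this size along the curves would make the system a metal.

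Let $\phi\colon\CM^2\to\ker(\Hat-E_0)$ be a unitary that intertwines the actions of ${\rm SU}(2)$, and set $\Phi c=\sum_{x\in X}\phi(\,\cdot-x)c_x$. Our main result is the following.

\begin{theorem}\label{th:main}
Every atom has a real analytic spin-flip amplitude $\gamma\colon(-1,1)\to\RM$, defined in Lemma~\ref{lem:gamma}. Put
$$\Lambda_2(h)=\gamma\big(\tfrac{3h^2-1}2\big),\qquad \Lambda_3(h)=\gamma(-h)+h\Lambda_2(h).$$
\begin{enumerate}
\item[(i)] The functions $\Lambda_2$ and $\Lambda_3$ have only finitely many zeros in $[0,\frac12]$. For the atoms of Example~\ref{ex:weak} with small $\epsilon$ they have none.
\end{enumerate}
Let $X$ be as in Definition~\ref{def:lattice}, with $\Lambda_d(h)\neq0$ and $\tau\notin\{1,3\}$. For all sufficiently large $R$ the following statements hold.
\begin{enumerate}
\item[(ii)] In a neighborhood of $E_0$ independent of $R$, the spectrum of $H_X$ consists of two doubly degenerate bands separated by a gap. For $\tau<3$ the gap has width $(2s_0+o(1))\lambda$, with $s_0>0$ given in Lemma~\ref{lem:s}. For the sheet, $2s_0=9(1-h^2)|\Lambda_2(h)|$.
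\item[(iii)] There are an energy $E_F$ in the gap and an operator \eqref{eq:TB} such that
$$\lim_{R\to\infty}\Big\|\Big(\frac{H_X-E_F}{\lambda}-i\Big)^{-1}-\Phi\Big(\frac{H_{\rm TB}}{\lambda}-i\Big)^{-1}\Phi^*\Big\|=0 .$$
Here $\Phi^*\Phi=1+o(1)$ and $m(a_j)=(\tau_j+o(1))\,t$ with $|t|\asymp\delta$. The remaining values of $m$ are zero for the sheet and have $\ell^1$-norm $o(\delta)$ for the crystal.
\item[(iv)] The lower band of the sheet has $\nu_0=1$. The lower band of the crystal has
$$(\nu_0;\nu_1\nu_2\nu_3)=\begin{cases}(0;111),&0<\tau<1,\\ (1;111),&1<\tau<3,\\ (0;000),&\tau>3.\end{cases}$$
\end{enumerate}
\end{theorem}

Thus every atom forms a quantum spin Hall insulator, a weak topological insulator and a strong one. No genericity assumption on $v$ is needed. For a general atom we do not exclude that $h=0$ or $h=\frac13$ is one of the finitely many exceptional values, but for the atoms of Example~\ref{ex:weak} we do. The theorem concerns independent electrons and large spacing, with a threshold for $R$ that depends on the atom and on $h,\tau$. It makes no claim about materials at their equilibrium density.

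Section~\ref{sec:scattering} reduces $H_X$ exactly to an energy-dependent lattice operator. Section~\ref{sec:gamma} proves (i), Section~\ref{sec:gap} proves (ii) and (iii), and Section~\ref{sec:invariants} proves (iv). In Section~\ref{sec:applications} we obtain edge and surface states, and show that every atom realizes all sixteen three-dimensional phases.

The closest earlier work is that of Shapiro and Weinstein \cite{SW}, who proved a tight-binding reduction with equality of Hall conductances for Schr\"odinger operators in a strong magnetic field. In a remark at the end of their Section~1.2, they note that odd time-reversal symmetry is out of reach of their scheme, and ask for a reduction of a realistic continuum Hamiltonian with spin-orbit interaction to the Kane--Mele model. Theorem~\ref{th:main} with $d=2$ and $h=0$ provides one. Without spin, the nearest-neighbor honeycomb model was derived for deep wells by Fefferman, Lee-Thorp and Weinstein \cite{FLW}, and for large spacing by Cazalis \cite{Caz}. Drouot \cite{Dro} computed the Chern numbers that arise when a magnetic perturbation opens the Dirac points. By contrast, in a fixed magnetic field the gaps between different levels of deep wells are topologically trivial \cite{NB,KoM}. Our gap lies inside the bands generated by one level.

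For the Dirac operator, tunneling between wells and the width of the first band were studied in \cite{HK,Wang,MPO}. Spin-orbit gaps of muffin-tin honeycomb potentials were computed numerically in \cite{vdB}. The phase diagram in (iv) is the one found for the lattice model in \cite{FKM}. To our knowledge, no operator of the form \eqref{eq:H} had been proved to have a non-zero $\ZM_2$-invariant. Our reduction is a form of the multiple scattering method of Korringa, Kohn and Rostoker \cite{Kor,KR}, whose relativistic version appears in \cite{OO}.

\section{Multiple scattering near an atomic level}\label{sec:scattering}

The element $-1\in{\rm SU}(2)$ acts as $-1$ on the two-dimensional space $\ker(\Hat-E_0)$. This space therefore carries the spin-$\frac12$ representation, so $\phi$ exists. We regard it as a function with values in $4\times2$ matrices. By Schur's lemma, $\Pi_0\phi=p\phi$ with $p=\pm1$, and the phase of $\phi$ can be chosen so that $\Theta(\phi c)=\phi\, i\sigma_2\overline c$.

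By Lemma~\ref{lem:sa}, there is a compact interval $I\subset(-1,1)$ which has $E_0$ in its interior and contains no other spectrum of $\Hat$. For $E\in I$ put
$$S(E)=(\Hat-E)^{-1}(1-\phi\phi^*),\qquad T(E)=v-vS(E)v .$$
The reduced resolvent $S(E)$ is bounded from $L^2$ to $H^1$ and analytic in $E$, also at $E_0$. By Hardy's inequality and $v\in L^2$, the operator $T(E)$ is bounded from $L^\infty(\BM)$ to $L^2(\BM)$. The free resolvent $(D-E)^{-1}$ is convolution with the integrable kernel
$$G_E=(-i\alpha\cdot\nabla+\beta+E)\,Y,\qquad Y(x)=\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad \kappa=\sqrt{1-E^2}.$$
It satisfies $G_E(x)^*=G_E(-x)=\beta G_E(x)\beta$.

In this section $X$ is any set with minimal distance $L$ that is invariant under a discrete translation group $\Gamma$, and $\theta$ is a character of $\Gamma$. The quotient $X/\Gamma$ may be infinite. Let $\Hh_\theta$ and $\ell^2_\theta$ denote the spaces of $\theta$-equivariant spinors and sequences on $X$ that are square summable modulo $\Gamma$. Define
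$$(\Gg q)_x(y)=\sum_{x'\ne x}\int_\BM G_E(x+y-x'-y')\,q_{x'}(y')\,dy',\qquad y\in\BM .$$
By the Schur test, $\Gg$ and $\partial_E\Gg$ map $\ell^2_\theta(X,L^2(\BM))$ to $\ell^2_\theta(X,L^\infty(\BM))$, with norms that are exponentially small in $L$. For large $L$ we can therefore define an operator on $\ell^2_\theta(X,\CM^2)$ by
\begin{equation}\label{eq:M}
\begin{aligned}
M(\theta,E)&=-(v\phi)^*\,\Gg\,(1+T\Gg)^{-1}\,v\phi\\
&=-(v\phi)^*\Gg\,v\phi+(v\phi)^*\Gg T\Gg\,v\phi+O(\|\Gg\|^3),
\end{aligned}
\end{equation}
where $T$ and $v\phi$ act at each site separately. Every term of the Neumann series is self-adjoint. Moreover, uniformly in $\theta$ and $E\in I$,
\begin{equation}\label{eq:Msmall}
\|M\|+\|\partial_EM\|\to0\qquad(L\to\infty).
\end{equation}

\begin{proposition}\label{prop:KKR}
For large $L$ and all $E\in I$ there is a linear bijection
$$\ker\big(M(\theta,E)-(E-E_0)\big)\ni c\;\longmapsto\;\psi\in\ker(H(\theta)-E)$$
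with $\|\psi-\Phi c\|\le C(\|\Gg\|+|E-E_0|)\|c\|$. It intertwines $c_x\mapsto i\sigma_2\overline{c_x}$ with $\Theta$. If $X=a-X$, it also intertwines $(c_x)\mapsto(p\,c_{a-x})$ with $\Pi_a$. These maps on sequences conjugate $M(\theta,E)$ to $M(-\theta,E)$.
\end{proposition}

\begin{proof}
Let $\xi\in L^\infty(\BM)$. Decomposing along the range of $\phi$, we see that $\eta\in H^1$ solves $(\Hat-E)\eta=-v\xi$ if and only if
\begin{equation}\label{eq:single}
\eta=\phi c-S(E)v\xi\quad\text{for some $c\in\CM^2$ with}\quad (E-E_0)c=(v\phi)^*\xi .
\end{equation}
In this case $v(\xi+\eta)=v\phi c+T\xi$.

Let $\psi\in\ker(H(\theta)-E)$. Put $q_x=v\psi(x+\cdot)$, $\eta_x=-G_E*q_x$ and $\xi=-\Gg q$. From $(D-E)\psi=-V\psi$ we get
\begin{equation}\label{eq:psi}
\psi=-G_E*\sum_{x}q_x(\,\cdot-x).
\end{equation}
Hence $\psi(x+\cdot)=\xi_x+\eta_x$ on $\BM$, and $(D-E)\eta_x=-v(\xi_x+\eta_x)$. So \eqref{eq:single} holds at each site with $c_x=\phi^*\eta_x$. It follows that $q=v\phi c-T\Gg q$. Thus $q=(1+T\Gg)^{-1}v\phi c$ and $(E-E_0)c=Mc$. In particular, $c$ determines $\psi$.

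Conversely, let $(E-E_0)c=Mc$. Define $q=(1+T\Gg)^{-1}v\phi c$, $\xi=-\Gg q$ and $\eta_x=\phi c_x-Sv\xi_x$. Then \eqref{eq:single} holds and $q_x=v(\xi_x+\eta_x)$. Hence $(D-E)\eta_x=-q_x$, that is, $\eta_x=-G_E*q_x$. The spinor \eqref{eq:psi} lies in the domain of $H(\theta)$ and satisfies $\psi(x+\cdot)=\xi_x+\eta_x$ on $\BM$. Therefore $(D-E)\psi=-V\psi$. The two constructions are inverse to each other and respect the symmetries.

Finally, $\phi=-G_{E_0}*(v\phi)$. So $\Phi c$ is given by \eqref{eq:psi} with $E_0$ in place of $E$ and $v\phi c$ in place of $q$. This proves the estimate.
\end{proof}

To expand \eqref{eq:M} we need the far field of $G_E$. For $n\in\SM^2$ and $\kappa'=\kappa/(1+E)$ set
$$e_n(x)=e^{\kappa n\cdot x}\begin{pmatrix}1\\-i\kappa'\,\sigma\cdot n\end{pmatrix}\ \text{ if }p=1,\qquad e_n(x)=e^{\kappa n\cdot x}\begin{pmatrix}\sigma\cdot n\\-i\kappa'\end{pmatrix}\ \text{ if }p=-1 .$$
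These $4\times2$ matrices solve $(D-E)e_n=0$. They are covariant under rotations and satisfy $\Pi_0e_n=p\,e_{-n}$. For $a=|a|n$ and $x,y\in\BM$ one has $|x-y-a|=|a|-n\cdot(x-y)+O(|a|^{-1})$. Since
$$-i\kappa\,\alpha\cdot n+\beta+E=p(1+E)\,e_n(0)\,e_{-n}(0)^*,$$
we obtain, uniformly in $x,y,n$ and $E$,
\begin{equation}\label{eq:far}
G_E(x-y-a)=p(1+E)\,Y(a)\,\big[e_n(x)\,e_{-n}(y)^*+O(|a|^{-1})\big].
\end{equation}
The first term of \eqref{eq:M} has the matrix elements $m(x'-x)$, where
$$m(a)=-\iint(v\phi)(x)^*\,G_E(x-y-a)\,(v\phi)(y)\,dx\,dy .$$

\begin{lemma}\label{lem:hopping}
The matrix $\int e_n^*v\phi$ is a scalar $w=w(E)$ independent of $n$, and
$$N=\frac{1+E_0}{4\pi}\,|w(E_0)|>0 .$$
The matrix $m(a)$ is a real scalar that depends only on $|a|$ and $E$, and
\begin{equation}\label{eq:m}
m(a)=-p(1+E)\,Y(a)\,\big[|w|^2+O(|a|^{-1})\big].
\end{equation}
\end{lemma}

\begin{proof}
A rotation covariant function from $\SM^2$ to $2\times2$ matrices has the form $c_0+c_1\sigma\cdot n$. Both $\int e_n^*v\phi$ and $m(|a|n)$ are such functions. By inversion symmetry they are even in $n$, hence scalar. The identity $m(a)^*=m(-a)$ shows that $m$ is real, and \eqref{eq:m} follows from \eqref{eq:far}.

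Applying \eqref{eq:far} to $\phi=-G_{E_0}*(v\phi)$ gives
$$\phi(rn)=-p(1+E_0)\,Y(rn)\,\big[w(E_0)\,e_{-n}(0)+O(r^{-1})\big],$$
which proves the formula for $N$. Outside $\BM$, the upper component of $\phi$ is a decaying solution of $\Delta\phi^\uparrow=\kappa_0^2\phi^\uparrow$ with orbital angular momentum $0$ or $1$. Its radial part is thus a multiple of $e^{-\kappa_0r}/r$ or of $(1+\frac1{\kappa_0r})e^{-\kappa_0r}/r$. If $N=0$, it vanishes outside $\BM$. So does the lower component, which equals $-i\sigma\cdot\nabla\phi^\uparrow/(1+E_0)$ there. The radial Dirac equation is a linear first-order system with locally bounded coefficients on $(0,\infty)$, so $\phi=0$. This is a contradiction.
\end{proof}

\section{The spin-flip amplitude}\label{sec:gamma}

In this section $E=E_0$. By \eqref{eq:far}, the second term of \eqref{eq:M} is governed by the $2\times2$ matrices
$$\Aa(n,n')=\int_\BM e_n(x)^*\,(Te_{n'})(x)\,dx,\qquad n,n'\in\SM^2 .$$
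Up to normalization, this is the scattering amplitude of the atom at imaginary momentum, with its pole at $E_0$ removed.

\begin{lemma}\label{lem:gamma}
There are a continuous $\gamma_0\colon[-1,1]\to\RM$ and a real analytic $\gamma\colon(-1,1)\to\RM$ such that
\begin{equation}\label{eq:gamma}
\Aa(n,n')=\gamma_0(n\cdot n')+i\gamma(n\cdot n')\,\sigma\cdot(n\times n').
\end{equation}
The last term is understood to be zero if $n'=\pm n$.
\end{lemma}

\begin{proof}
The function $\Aa$ is real analytic and rotation covariant. It satisfies $\Aa(-n,-n')=\Aa(n,n')=\Aa(n',n)^*$. A rotation by $\pi$ about a unit vector $n''$ orthogonal to $n$ and $n'$ reverses both of them. Hence $\Aa(n,n')$ commutes with $\sigma\cdot n''$. This gives \eqref{eq:gamma} with complex coefficients, which by covariance depend only on $n\cdot n'$. They are real because $\Aa(n,n')=\Aa(n',n)^*$. Analyticity follows by taking $n=(1,0,0)$ and $n'=(z,\sqrt{1-z^2},0)$.
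\end{proof}

We use partial waves, see \cite[Sec.~4.6]{Th}. Let $\Yy_l^\pm\subset L^2(\SM^2,\CM^2)$ be the spherical spinors of degree $l$ and total angular momentum $l\pm\frac12$. With $\mathbf L=-ix\times\nabla$, the operator $\sigma\cdot\mathbf L$ equals $l$ on $\Yy_l^+$ and $-l-1$ on $\Yy_l^-$. Multiplication by $\sigma\cdot n$ maps $\Yy_l^\pm$ isometrically onto $\Yy_{l\pm1}^\mp$.

The integral operator with kernel $\Aa$ commutes with rotations and with $n\mapsto-n$. It therefore acts on $\Yy_l^\pm$ as a number $\Aa_l^\pm$. These numbers decrease rapidly in $l$, since the kernel is smooth. The projections onto $\Yy_l^+$ and $\Yy_l^-$ have the kernels $\frac1{4\pi}(l+1+\sigma\cdot\mathbf L)P_l(n\cdot n')$ and $\frac1{4\pi}(l-\sigma\cdot\mathbf L)P_l(n\cdot n')$, where $P_l$ is the Legendre polynomial. As $\mathbf LP_l(n\cdot n')=-i(n\times n')P_l'(n\cdot n')$, we find
\begin{equation}\label{eq:partial}
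\gamma(z)=-\frac1{4\pi}\sum_{l\ge1}(\Aa_l^+-\Aa_l^-)\,P_l'(z).
\end{equation}
Choose unit vectors $\chi\in\Yy_l^\pm$ and put $\Psi_l^\pm=\int_{\SM^2}e_n\chi(n)\,dn$. Then
\begin{equation}\label{eq:Al}
\Aa_l^\pm=\int v\,|\Psi_l^\pm|^2-\langle v\Psi_l^\pm,\,S\,v\Psi_l^\pm\rangle .
\end{equation}
Let $i_l$ be the modified spherical Bessel function, normalized by
\begin{equation}\label{eq:plane}
e^{rz}=\sum_{l\ge0}(2l+1)\,i_l(r)P_l(z).
\end{equation}
The two components of $\Psi_l^\pm(rn)$ are then constant multiples of $i_l(\kappa_0r)\chi(n)$ and $i_{l\pm1}(\kappa_0r)\,\sigma\cdot n\,\chi(n)$. More precisely,
\begin{equation}\label{eq:herglotz}
\int_{\SM^2}|\Psi_l^\pm(rn)|^2\,dn=(4\pi)^2\big[c_1\,i_l(\kappa_0r)^2+c_2\,i_{l\pm1}(\kappa_0r)^2\big],
\end{equation}
where $(c_1,c_2)=(1,\kappa'^2)$ for $p=1$ and $(c_1,c_2)=(\kappa'^2,1)$ for $p=-1$.

\begin{proposition}\label{prop:nonzero}
For every atom, $\gamma$ is not identically zero, and $\Lambda_2$ and $\Lambda_3$ have finitely many zeros in $[0,\frac12]$.
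\end{proposition}

\begin{proof}
A spinor of total angular momentum at least $l-\frac12$ contains only orbital angular momenta at least $l-1$. On the space of such spinors, Hardy's inequality improves to $\|\psi/|x|\|\le(l-\frac12)^{-1}\|\nabla\psi\|$. This space reduces $S$, which is bounded from $L^2$ to $H^1$. Put $v_k=\min(|v|,k)$. On this space we get $\|v_kS\|\le C/l$, uniformly in $k$.

The self-adjoint operator $v_k^{1/2}Sv_k^{1/2}$ has the same spectral radius as $v_kS$. Hence
$$|\langle v_k\Psi_l^\pm,Sv_k\Psi_l^\pm\rangle|\le\frac Cl\int v_k|\Psi_l^\pm|^2 .$$
Letting $k\to\infty$ and using $v\le0$, we conclude from \eqref{eq:Al} that
$$\Aa_l^\pm=(1+O(l^{-1}))\int v\,|\Psi_l^\pm|^2 .$$
The recurrence $i_{l-1}(r)-i_{l+1}(r)=(2l+1)i_l(r)/r$ gives $0<i_l(r)\le r\,i_{l-1}(r)/(2l+1)$ for $r>0$. Since $v\neq0$ has compact support, \eqref{eq:herglotz} shows that $\Aa_l^-\ne0$ for large $l$ and $\Aa_l^+/\Aa_l^-=O(l^{-2})$. If $\gamma$ vanished, $\Aa$ would be the scalar kernel $\gamma_0(n\cdot n')$, and we would have $\Aa_l^+=\Aa_l^-$. Thus $\gamma\not\equiv0$.

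The functions $\Lambda_2$ and $\Lambda_3$ are analytic near $[0,\frac12]$, and $\Lambda_2\not\equiv0$. Suppose that $\Lambda_3\equiv0$. For $h\in[0,\frac12]$ we have $\frac{3h^2-1}2\in[-\frac12,0]$, so
$$\max_{[-1/2,0]}|\gamma|\le\tfrac12\max_{[-1/2,0]}|\gamma| .$$
By analyticity $\gamma\equiv0$, which we have excluded.
\end{proof}

The series \eqref{eq:partial} has terms of both signs at the angles of the honeycomb and diamond lattices. In the non-relativistic limit its sign can still be determined, because the $P_l'$ are the zonal harmonics of the sphere in five dimensions.

\begin{proposition}\label{prop:sign}
For the atoms of Example~\ref{ex:weak} with small $\epsilon$, one has $\gamma<0$ on $(-1,1)$.
\end{proposition}

\begin{proof}
Here $p=1$. For $l\ge1$, the spinor $v\Psi_l^\pm$ is orthogonal to the range of $\phi$, because the two differ in total angular momentum or in parity. Hence $\psi=\Psi_l^\pm-Sv\Psi_l^\pm$ is a smooth solution of $(D+v-E_0)\psi=0$, and $\psi-\Psi_l^\pm=-G_{E_0}*T\Psi_l^\pm$. Write its upper component as $\psi^\uparrow=4\pi g_l^\pm(r)\chi(n)$. By \eqref{eq:far}, outside $\BM$ we have
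$$g_l^\pm(r)=i_l(\kappa_0r)-\frac{1+E_0}{(4\pi)^2}\,\Aa_l^\pm\,\tilde k_l(r),$$
where $\tilde k_l$ is the free radial solution asymptotic to $e^{-\kappa_0r}/r$. Note that $\tilde k_l\,\partial_ri_l(\kappa_0r)-i_l(\kappa_0r)\,\partial_r\tilde k_l=r^{-2}$.

Put $J=(1+E_0-v)^{-1}$. Eliminating the lower component gives
\begin{equation}\label{eq:upper}
-\sigma\cdot\nabla\,(J\,\sigma\cdot\nabla\psi^\uparrow)+(1+v-E_0)\psi^\uparrow=0 .
\end{equation}
The differential part equals $-\nabla\cdot J\nabla+r^{-1}J'\,\sigma\cdot\mathbf L$. The radial equations for $g_l^+$ and $g_l^-$ differ only in the eigenvalue of $\sigma\cdot\mathbf L$, so
$$\frac d{dr}\Big[r^2J\big((g_l^+)'g_l^--(g_l^-)'g_l^+\big)\Big]=(2l+1)\,rJ'g_l^+g_l^- .$$
The bracket vanishes at $0$ and equals $(\Aa_l^+-\Aa_l^-)/(4\pi)^2$ outside $\BM$. We insert this into \eqref{eq:partial}, use $J'=J^2v'$, and pass to the variable $\varrho=\epsilon r$. The result is
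\begin{equation}\label{eq:exact}
\epsilon^{-1}\gamma(z)=-4\pi\sum_{l\ge1}(2l+1)P_l'(z)\int_0^\infty J^2\,u'\,g_l^+g_l^-\,\varrho\,d\varrho .
\end{equation}

Next let $\epsilon\to0$. Then $J\to\frac12$ uniformly, $e_\epsilon=(E_0-1)/\epsilon^2\to e$, and $\kappa_0/\epsilon\to\kappa_*=\sqrt{-2e}$. In the rescaled variable, \eqref{eq:upper} belongs to the form
$$\int J|\sigma\cdot\nabla\eta|^2+(u-e_\epsilon)|\eta|^2 .$$
This form converges in norm on $H^1$ to that of $-\frac12\Delta+u-e$. The eigenvalue $e$ of the scalar operator is simple and isolated, with a radial eigenfunction. So for small $\epsilon$ the forms are uniformly coercive on the $H^1$-functions orthogonal to all radial ones.

The scattered wave $(g_l^\pm-i_l)\chi$ lies in that space. It solves the inhomogeneous equation whose source is the differential operator applied to the incident wave $i_l\chi$. The source is supported in ${\rm supp}\,u$. Its $H^{-1}$-norm is bounded by a constant times the $H^1$-norm of $i_l\chi$ on this ball, hence by $C^l/l!$. By the Lax--Milgram lemma, $g_l^\pm\chi$ is bounded by $C^l/l!$ in $L^2({\rm supp}\,u)$ and converges there to
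$$g_l\chi=i_l(\kappa_*\varrho)\chi-\big(-\tfrac12\Delta+u-e\big)^{-1}\big(u\,i_l(\kappa_*\varrho)\chi\big).$$
The inverse is taken in the sector of angular momentum $l$. Since $u'/\varrho$ is bounded and $|P_l'|\le l^2$ on $[-1,1]$, formula \eqref{eq:exact} gives, uniformly in $z$,
\begin{equation}\label{eq:limit}
\lim_{\epsilon\to0}\epsilon^{-1}\gamma(z)=-\pi\sum_{l\ge1}(2l+1)P_l'(z)\int_0^\infty u'\,g_l^2\,\varrho\,d\varrho .
\end{equation}

Now consider $H_5=-\frac12\Delta+u(|y|)$ on $L^2(\RM^5)$. The unitary $g\mapsto g/\varrho$ from $L^2(\varrho^2d\varrho)$ to $L^2(\varrho^4d\varrho)$ intertwines the three-dimensional radial operator of degree $l\geq1$ with the five-dimensional one of degree $l-1$. Therefore $\inf{\rm spec}\,H_5>e$. It follows that $(H_5-e)^{-1}=\int_0^\infty\exp(-t(H_5-e))\,dt$ preserves positivity. As $u\le0$, the functions
$$\Xi_n=\exp(\kappa_*n\cdot y)-(H_5-e)^{-1}\big(u\exp(\kappa_*n\cdot y)\big),\qquad n\in\SM^4,$$
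are strictly positive. Differentiating \eqref{eq:plane} in $z$ and applying the intertwiner, we obtain their expansion in spherical harmonics,
$$\Xi_n(\varrho\hat y)=\sum_{l\ge1}(2l+1)\,\frac{g_l(\varrho)}{\kappa_*\varrho}\,P_l'(n\cdot\hat y).$$
The projection onto the harmonics of degree $l-1$ on $\SM^4$ has the kernel $(2l+1)P_l'(n\cdot n')/(8\pi^2)$. Hence the right side of \eqref{eq:limit} at $z=n\cdot n'$ equals
\begin{equation}\label{eq:five}
-\frac{\kappa_*^2}{8\pi}\int_{\RM^5}\frac{u'(|y|)}{|y|}\,\Xi_n(y)\,\Xi_{n'}(y)\,dy .
\end{equation}
This is negative, because $u'\ge0$ and $u'\not\equiv0$. It is also continuous in $z\in[-1,1]$, so the uniform convergence in \eqref{eq:limit} completes the proof.
\end{proof}

Propositions~\ref{prop:nonzero} and \ref{prop:sign} prove Theorem~\ref{th:main}(i).

\section{The effective Hamiltonian and its gap}\label{sec:gap}

Let $X$ be as in Definition~\ref{def:lattice}. We identify $\ell^2_\theta(X,\CM^2)$ with $\CM^2\oplus\CM^2$ through the values at the sites $0$ and $a_*$. Put $\theta_0=0$, and for the sheet also $\theta_3=0$. Define
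$$F(\theta)=\sum_{j=1}^3e^{i\theta_j},\qquad s(\theta)=-2\sum_{0\le i<j\le3}\tau_i\tau_j\,\gamma(n_i\cdot n_j)\sin(\theta_i-\theta_j)\;n_i\times n_j .$$
The Bloch transform of \eqref{eq:TB}, with the hopping amplitudes of Lemma~\ref{lem:hopping}, is
\begin{equation}\label{eq:K}
K=\begin{pmatrix}\lambda\,\sigma\cdot s&f\\ \overline f&-\lambda\,\sigma\cdot s\end{pmatrix},\qquad f(\theta,E)=\sum_{k\in\ZM^d}m\Big(a_*+\sum_jk_jb_j\Big)e^{ik\cdot\theta}.
\end{equation}
It has trace zero and satisfies $K^2=\omega^2$, where $\omega=(|f|^2+\lambda^2|s|^2)^{1/2}$.

Put $t=m(a_1)$. Let $\tau'=m(a_0)/t$ for the crystal and $\tau'=0$ for the sheet. If $|E-E_0|\le R^{-2}$, then $(\kappa-\kappa_0)R\to0$, and \eqref{eq:m} gives
\begin{equation}\label{eq:t}
-pt\asymp\delta,\qquad \tau'=\tau+o(1).
\end{equation}

\begin{proposition}\label{prop:expansion}
Uniformly for $\theta\in\TM^d$ and $|E-E_0|\le R^{-2}$,
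$$M(\theta,E)=Q(F(\theta))+K(\theta,E)+o(\delta^2),\qquad f=t\,(\tau'+F)+O(\delta^{1.7}).$$
Here $Q(\zeta)=q_0+q_1|\zeta|^2+q_2\re\zeta$ is a scalar polynomial, whose coefficients are real, continuous in $E$, and $O(\delta^{1.4})$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:dist} gives $\|\Gg\|=O(\delta)$ and the formula for $f$. So the remainder in \eqref{eq:M} is $O(\delta^3)$. The first term of \eqref{eq:M} has the off-diagonal blocks $f$ and $\overline f$. By Lemmas~\ref{lem:hopping} and \ref{lem:dist}, both of its diagonal blocks equal
$$m(a_1-a_2)\,(|F|^2-3)+2m(a_1-a_0)\re F+O(\delta^{2.2}),$$
where the second summand is absent for the sheet. The two coefficients are $O(\delta^{1.4})$.

The second term of \eqref{eq:M} is a sum over paths of two steps. The paths in which some step is not a bond contribute $O(\delta^{2.4})$. The other paths that start at $0$ are $0\to a_i\to a_i-a_j$. We apply \eqref{eq:far} to both steps and use $Y(a_j)=(\tau_j+o(1))\delta/4\pi$. Such a path contributes
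\begin{multline*}
(1+E_0)^2|w(E_0)|^2\,Y(a_i)Y(a_j)\,\Aa(-n_i,-n_j)\,e^{i(\theta_i-\theta_j)}+o(\delta^2)\\
=\lambda\,\tau_i\tau_j\,\Aa(n_i,n_j)\,e^{i(\theta_i-\theta_j)}+o(\delta^2).
\end{multline*}
For the paths that start at $a_*$, all directions are reversed. This leaves $\Aa$ unchanged and conjugates the phase. Now insert \eqref{eq:gamma} and sum over $i,j$. The terms containing $\gamma$ give $\lambda\,\sigma\cdot s$ in the first diagonal block and $-\lambda\,\sigma\cdot s$ in the second. Since $n_0\cdot n_j=-h$ and $n_i\cdot n_j=\frac{3h^2-1}2$ for distinct $i,j\geq1$, the other terms give
$$\lambda\Big[(3+\tau^2)\gamma_0(1)+\gamma_0\big(\tfrac{3h^2-1}2\big)(|F|^2-3)+2\tau\gamma_0(-h)\re F\Big]$$
in both blocks.
\end{proof}

At the order $\delta$, the bands touch on the nodal set
$$\Nn=\{\theta\in\TM^d:\ F(\theta)=-\tau\}.$$
For the sheet it consists of the two points $\pm(\frac{2\pi}3,\frac{4\pi}3)$. For the crystal it is non-empty exactly when $\tau\le3$, as one sees from $F(\vartheta,-\vartheta,\pi)=2\cos\vartheta-1$. The threefold symmetry has made the large scalar term in Proposition~\ref{prop:expansion} a function of $F$, so that it is constant on $\Nn$. This is what allows the much smaller spin-orbit term to open a gap.

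From now on we assume $\Lambda_d(h)\neq0$ and $\tau\notin\{1,3\}$.

\begin{lemma}\label{lem:s}
If $\tau<3$, then $s_0=\min_\Nn|s|$ is positive and $\min_\theta\omega=(s_0+o(1))\lambda$. For the sheet, $s_0=\frac92\rho^2|\Lambda_2(h)|$. If $\tau>3$, then $\omega\asymp\delta$. The estimates are uniform for $|E-E_0|\le R^{-2}$.
\end{lemma}

\begin{proof}
Let $W=\sum_{j=1}^3e^{i\theta_j}(n_j+hn_0)$, which is a horizontal complex vector. Then $U=\sum_{j=1}^3e^{i\theta_j}n_j=W-hFn_0$, and
$$\sum_{1\le i<j\le3}\sin(\theta_i-\theta_j)\,n_i\times n_j=\im U\times\re U .$$
On $\Nn$ we have $\im U=\im W$ and $\re U=\re W+h\tau n_0$. The terms of $s$ with $i=0$ add up to $-2\tau\gamma(-h)\im W\times n_0$. Therefore
\begin{equation}\label{eq:snodal}
s=-2\Lambda_2(h)\,\im W\times\re W-2\tau\Lambda_3(h)\,\im W\times n_0\qquad\text{on }\Nn .
\end{equation}
For the sheet, $\re W$ and $\im W$ are orthogonal and have length $\frac32\rho$ at both points of $\Nn$. This gives the value of $s_0$.

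For the crystal, the first term of \eqref{eq:snodal} is vertical and the second is horizontal. So $s=0$ forces $\im W=0$, which means that the three numbers $\sin\theta_j$ are equal. Their sum $\im F$ is zero, hence they all vanish. Then $F\in\{\pm1,\pm3\}$, contrary to $\tau\notin\{1,3\}$. Thus $s_0>0$.

The functions $f/t$ converge uniformly to $\tau+F$, and $\lambda/t\to0$. Hence points at which $\omega=O(\lambda)$ approach $\Nn$ as $R\to\infty$. This gives $\min\omega\ge(s_0-o(1))\lambda$. The same convergence proves the claim for $\tau>3$.

For the upper bound, note that $F\colon\TM^d\to\CM$ is a submersion at every point of $\Nn$. For the sheet this is clear. For the crystal it fails only where the $e^{i\theta_j}$ agree up to sign, and there $|F|\in\{1,3\}$. Take a point of $\Nn$ at which $|s|=s_0$, and a small two-dimensional disk around it on which $F$ is a diffeomorphism. By homotopy invariance of the degree, $f$ has a zero in this disk for large $R$. At that zero $\omega=\lambda|s|$. The disk can be taken arbitrarily small, which proves the claim.
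\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
The number $Q(-\tau')$ is continuous in $E$ and is $O(\delta^{1.4})$. By the intermediate value theorem there is $E_F=E_0+O(\delta^{1.4})$ at which
$$E_F-E_0=Q(-\tau').$$
From now on $K,f,t,\tau'$ and $\omega$ are evaluated at $E_F$. Proposition~\ref{prop:expansion} and \eqref{eq:t} give
$$|Q(F)-Q(-\tau')|\le C\delta^{1.4}|\tau'+F|\le C\delta^{0.4}|f|+C\delta^{2.1}.$$
We have $|f|\le\omega$, and $\delta^2=O(\omega)$ by Lemma~\ref{lem:s}. Therefore, uniformly in $\theta$,
\begin{equation}\label{eq:relative}
\big\|M(\theta,E_F)-(E_F-E_0)-K(\theta)\big\|=o(\omega(\theta)).
\end{equation}

Let $\mu_1\le\dots\le\mu_4$ be the eigenvalues of $M(\theta,E)$. By \eqref{eq:Msmall}, they are $o(1)$ and have Lipschitz constant $o(1)$ in $E\in I$. So each equation $\mu_j(\theta,E)=E-E_0$ has exactly one solution $E_j(\theta)\in I$, and
$$E_j(\theta)-E_F=(1+o(1))\big[\mu_j(\theta,E_F)-(E_F-E_0)\big].$$
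By Proposition~\ref{prop:KKR} and Lemma~\ref{lem:sa}, these four numbers form the spectrum of $H(\theta)$ in $I$, counted with multiplicity. The antiunitary $\Pi_{a_*}\Theta$ preserves $\Hh_\theta$, commutes with $H(\theta)$ and has square $-1$. Hence $E_1=E_2=:E_-$ and $E_3=E_4=:E_+$. Now \eqref{eq:relative} yields
\begin{equation}\label{eq:bands}
E_\pm(\theta)=E_F\pm(1+o(1))\,\omega(\theta)
\end{equation}
uniformly in $\theta$. Together with Lemma~\ref{lem:s} this proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
We first show that $f$ can be replaced by $tF$ for the sheet. The difference $f-tF$ is the sum of $m(\sum k_ja_j)\,e^{i\sum k_j\theta_j}$ over the $k\in\ZM^3$ with $k_1+k_2+k_3=1$, other than the three unit vectors. A cyclic permutation of $k$ preserves $|\sum k_ja_j|$. On $\Nn$ it multiplies the phase by a fixed primitive third root of unity. Hence $f-tF$ vanishes on $\Nn$. Its gradient is $O(\delta^{1.7})$ by Lemma~\ref{lem:dist}, while ${\rm dist}(\theta,\Nn)\le C|F(\theta)|$. Thus $f-tF=o(|tF|)$ uniformly, and \eqref{eq:relative} and \eqref{eq:bands} remain true after the replacement.

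Let $H_{\rm TB}$ be the operator with Bloch transform $K$, with this replacement made for the sheet. Its hopping amplitudes have the stated properties by \eqref{eq:t} and Lemma~\ref{lem:dist}. The exponential decay of $\phi$ gives $\Phi^*\Phi=1+o(1)$, uniformly on the fibers.

Let $P_\pm$ be the eigenprojections of $H(\theta)$ for $E_\pm$, and let $P_\pm^{\rm TB}$ be those of $K(\theta)$ for $\pm\omega$. All four have rank two. Let $c$ be a unit vector with $M(\theta,E_\pm)c=(E_\pm-E_0)c$. By \eqref{eq:Msmall} and \eqref{eq:bands}, $M(\theta,E_\pm)-M(\theta,E_F)=o(\omega)$. So \eqref{eq:relative} gives $(K\mp\omega)c=o(\omega)$, that is, $c=P_\pm^{\rm TB}c+o(1)$. By Proposition~\ref{prop:KKR}, the corresponding eigenfunction is $\Phi c+o(1)$. Therefore
$$\|P_\pm-\Phi P_\pm^{\rm TB}\Phi^*\|\to0$$
uniformly in $\theta$. By \eqref{eq:bands}, we also have
$$\Big(\frac{E_\pm-E_F}\lambda-i\Big)^{-1}-\Big(\pm\frac\omega\lambda-i\Big)^{-1}\to0$$
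uniformly. The spectrum of $H(\theta)$ outside $I$ contributes $O(\lambda)$ to the rescaled resolvent. This proves (iii) uniformly on the fibers, and hence for their direct integral.
\end{proof}

\section{Invariants of the lower band}\label{sec:invariants}

The spin-orbit term was needed to isolate the lower band. Its parities are already determined at the order $\delta$.

\begin{lemma}\label{lem:parity}
Let $\theta\in\{0,\pi\}^d$ and $|E-E_0|\le R^{-2}$. For large $R$, the inversion $\Pi_{a_*}$ acts as ${\rm sgn}(\tau+F(\theta))$ on the spectral subspace of the two lowest eigenvalues of $M(\theta,E)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:KKR}, the inversion acts on $\CM^2\oplus\CM^2$ as $p\Sigma$, where $\Sigma$ exchanges the two summands, and it commutes with $M(\theta,E)$. The number $F(\theta)$ is $\pm1$ or $\pm3$, so $\tau+F(\theta)\ne0$. Proposition~\ref{prop:expansion} gives
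$$M(\theta,E)=t\,(\tau+F(\theta))\,\Sigma+o(\delta).$$
The subspace in question is thus the eigenspace of $\Sigma$ for the eigenvalue $-{\rm sgn}(t(\tau+F))$. Since ${\rm sgn}\,t=-p$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(iv)]
We apply Lemma~\ref{lem:parity} with $E=E_-(\theta)=E_0+O(\delta)$. By Proposition~\ref{prop:KKR}, the lower band of $H_X$ has
$$\mathfrak p(\theta)={\rm sgn}(\tau+F(\theta)).$$
It remains to evaluate the products in Proposition~\ref{prop:FK}. For the sheet, $F$ takes the values $3,1,1,-1$, so $\nu_0=1$.

For the crystal, $F=3-2k$ if $k$ of the coordinates of $\theta$ equal $\pi$. If $\tau>3$, no sign is negative. If $1<\tau<3$, the only negative sign is at $(\pi,\pi,\pi)$, which gives $(1;111)$. If $0<\tau<1$, the negative signs are at the four points with $k\ge2$. Each plane $\theta_j=\pi$ contains three of them, which gives $(0;111)$.
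\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The flat honeycomb and the diamond lattice}
Let the atom satisfy $\gamma(-\frac12)\neq0$. On the flat honeycomb, $|n_i\times n_j|=\sqrt3/2$ for distinct bonds. So Theorem~\ref{th:main} yields the Kane--Mele model with a second-neighbor amplitude of modulus
$$t_2=\frac{\sqrt3}2\,\big|\gamma(-\tfrac12)\big|\,N^2\,\frac{e^{-2\kappa_0R}}{R^2}.$$
The gap of the Dirac operator is $(6\sqrt3+o(1))\,t_2$, which agrees with the formula for the lattice model in \cite{KM1}.

For the diamond angle, $\Lambda_3(\frac13)=\frac43\gamma(-\frac13)$. Suppose that this number is not zero. Shortening the vertical bonds by any fixed length smaller than $\kappa_0^{-1}\log3$ gives a strong topological insulator. Lengthening them by any fixed amount gives a weak one. The required strain is $O(1/R)$. For the atoms of Example~\ref{ex:weak} both conditions on $\gamma$ hold, and \eqref{eq:five} gives the leading term of $\epsilon^{-1}\gamma$.

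\subsection{Edge and surface states}
Proposition~\ref{prop:KKR} also applies when half of the atoms are removed. This lets us transfer the usual $K$-theoretic argument for boundary states \cite{BKR} to the Dirac operator. Let $\ell\colon\Gamma\to\ZM$ be a surjective homomorphism, and put
$$\Gamma'=\ker\ell,\qquad X^+=\{b,\ b+a_*:\ b\in\Gamma,\ \ell(b)\ge0\}.$$

\begin{proposition}
In the setting of Theorem~\ref{th:main}, suppose that $d=2$, or that $d=3$ and $1<\tau<3$. For every $E$ in the gap, the equation $H_{X^+}\psi=E\psi$ has a non-zero solution that is quasi-periodic under $\Gamma'$ and square integrable modulo $\Gamma'$.
\end{proposition}

\begin{proof}
Choose a splitting $\Gamma=\Gamma'\oplus\ZM$, so that $\TM^d=\TM^{d-1}\times\TM$. For $\theta'\in\TM^{d-1}$, the operator \eqref{eq:M} of $X^+$ is an operator $M^+(\theta',E)$ on $\ell^2(\mathbb N,\CM^4)$. Up to a uniformly small error, it is a sum over paths with a bounded number of steps of bounded length. Such a sum differs from the compression of the corresponding sum for $X$ in only finitely many matrix elements. Hence $M^+-(E-E_0)$ is a continuous function of $\theta'$ with values in the $4\times4$ matrices over the Toeplitz algebra. Its symbol is $M(\theta,E)-(E-E_0)$.

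Since $E_-<E<E_+$, the symbol is invertible and has two negative eigenvalues. By Lemma~\ref{lem:parity}, its negative spectral bundle has $\nu_0=1$. The operators $M^+(\theta',E)-(E-E_0)$ are self-adjoint and Fredholm. Suppose that all of them are injective. Then they are invertible, and their negative spectral projections lift the projection onto this bundle.

Let $\mathfrak B$ be the real $C^*$-algebra of time-reversal invariant elements of $C(\TM^{d-1},M_4(\CM))$, and let $\mathcal T$ be the real Toeplitz algebra. The lift belongs to $\mathfrak B\otimes\mathcal T$. The inclusion $\mathfrak B\to\mathfrak B\otimes\mathcal T$ induces an isomorphism in real $K$-theory \cite[Ch.~4]{CMR}. So the class of the bundle is a difference of classes pulled back from $\TM^{d-1}$. This gives $\nu_0=0$, a contradiction. Therefore some $M^+(\theta',E)-(E-E_0)$ has a kernel, and Proposition~\ref{prop:KKR} provides $\psi$.
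\end{proof}

\subsection{All sixteen phases}
The weak invariants refer to a lattice of periods with a chosen basis.

\begin{proposition}
For every atom, each $(\nu_0;\nu_1\nu_2\nu_3)\in\ZM_2^4$ is the invariant of an isolated group of bands of an operator \eqref{eq:H}, with respect to a basis of a lattice of periods with at most four atoms per cell.
\end{proposition}

\begin{proof}
Choose $h\in[\frac14,\frac12]$ with $\Lambda_3(h)\neq0$. By Proposition~\ref{prop:FK}, the character $\pi(\nu_1,\nu_2,\nu_3)$ of $\Gamma$ is the sum of the $\theta$ with $\mathfrak p(\theta)=-1$. It is therefore independent of the basis. The group ${\rm GL}(3,\ZM)$ acts transitively on $\ZM_2^3\setminus\{0\}$, so Theorem~\ref{th:main}(iv) gives every value except $(1;000)$.

Now take a crystal and a basis with invariants $(1;100)$, and double the first basis vector. Let $\theta_2,\theta_3\in\{0,\pi\}$. The new fiber over $(0,\theta_2,\theta_3)$ is the sum of the old fibers over $(0,\theta_2,\theta_3)$ and $(\pi,\theta_2,\theta_3)$, so its sign is the product of their signs. The new fiber over $(\pi,\theta_2,\theta_3)$ is the sum of the old fibers over $(\pm\frac\pi2,\theta_2,\theta_3)$. The inversion exchanges these two planes, so the sign is $-1$. Proposition~\ref{prop:FK} now gives $(1;000)$.
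\end{proof}

\appendix

\section{Self-adjointness and lattice sums}

The first lemma is a standard localization argument.

\begin{lemma}\label{lem:sa}
Let $X,\Gamma,\theta$ be as in Section~\ref{sec:scattering}, with $L$ large. Then $H_X$ and $H(\theta)$ are self-adjoint on the respective Sobolev spaces $H^1$. If $X/\Gamma$ is finite, the spectrum of $H(\theta)$ in $(-1,1)$ is discrete. In particular, this holds for $\Hat$.
\end{lemma}

\begin{proof}
Choose real smooth functions with $\chi_\infty^2+\sum_{x\in X}\chi_x^2=1$. Here the $\chi_x$ are translates of one compactly supported function, have disjoint supports, and equal $1$ on $x+\BM$. Hardy's inequality for $\chi_x\psi$ shows that $V$ is bounded from $H^1$ to $L^2$. For real $\mu\ne0$, the operator
$$B_\mu=\chi_\infty(D-i\mu)^{-1}\chi_\infty+\sum_x\chi_x\big(D+v(\,\cdot-x)-i\mu\big)^{-1}\chi_x$$
maps $L^2$ to $H^1$. The commutators of $D$ with the cutoffs are bounded, so $(H_X-i\mu)B_\mu=1+O(|\mu|^{-1})$. Thus $H_X-i\mu$ is onto for large $|\mu|$, and the symmetric operator $H_X$ is self-adjoint. The same formula works on $\Hh_\theta$.

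The operator $(H(\theta)-i)^{-1}V$ extends boundedly, since its adjoint is bounded. If $X/\Gamma$ is finite, then $1_{X+\BM}(D-i)^{-1}$ is compact on $\Hh_\theta$. So the resolvents of $H(\theta)$ and $D$ differ by a compact operator. Weyl's theorem and $D^2\ge1$ complete the proof.
\end{proof}

\begin{lemma}\label{lem:dist}
Let $X$ be as in Definition~\ref{def:lattice}, and let $|E-E_0|\le R^{-2}$. The sum of $|a|e^{-\kappa|a|}$ is
\begin{enumerate}
\item[(i)] $O(\delta^{1.4})$ over the differences $a=a_i-a_j$ of distinct bond vectors;
\item[(ii)] $O(\delta^{2.2})$ over all other $a\in\Gamma\setminus\{0\}$;
\item[(iii)] $O(\delta^{1.7})$ over all $a\in\Gamma+a_*$ other than the bond vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=\sum_{j=0}^3k_ja_j$ with integers $k_j$. Their sum is $0$ for $a\in\Gamma$ and $1$ for $a\in\Gamma+a_*$, and $k_0=0$ for the sheet. Put $\hat a=\sum k_jn_j$. Then $|a|=(1+O(R^{-1}))R|\hat a|$ uniformly, and the number of $\hat a$ in a ball grows polynomially with its radius. So it suffices to show that $|\hat a|^2$ is at least $\frac94$, $5$ and $3$ in the three cases.

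Let $k=k_1+k_2+k_3$ and $q=|\sum_{j=1}^3k_je^{2\pi ij/3}|^2$. Then
$$|\hat a|^2=\rho^2q+(k_0-hk)^2,\qquad \rho^2\ge\tfrac34 .$$
As the norm of an Eisenstein integer, $q$ lies in $\{0,1,3,4,7,9,\dots\}$. Moreover $q\equiv k^2$ modulo $3$.

For $a\in\Gamma$ we have $|\hat a|^2=\rho^2q+(1+h)^2k^2$. The vectors in (i) are those with $(k,q)=(0,3)$ or $(\pm1,1)$. They give $3\rho^2\geq\frac94$ and $2+2h\geq\frac52$; recall that $k\ne0$ occurs only for the crystal, where $h\ge\frac14$. The other non-zero vectors give at least $9\rho^2$ if $k=0$, at least $4\rho^2+(1+h)^2$ if $|k|=1$, and at least $4(1+h)^2$ if $|k|\ge2$. Each of these is at least $5$.

For $a\in\Gamma+a_*$ we have $|\hat a|^2=\rho^2q+(1-(1+h)k)^2$. The bond vectors are those with $(k,q)=(0,0)$ or $(1,1)$. The other vectors with $k\in\{0,1\}$ give at least $1+3\rho^2>3$. The remaining cases occur only for the crystal. They give at least $\rho^2+(1+2h)^2\geq3$ if $k=2$, and at least $(2+h)^2$ otherwise.
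\end{proof}

\end{document}
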